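\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}

\title[Over-$(q,t)$-binomial coefficients]{Over-$(q,t)$-binomial coefficients: sharp $(q,t)$-log concavity and the unimodality conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dousse and Kim proved that the generating functions for overpartitions inside a rectangle are $(q,t)$-log concave along the rows of their triangle, and stated two unimodality conjectures. We extend their inequality to every line of non-positive slope, determine exactly which powers of $q$ can be inserted in it, and obtain its analogues for minors of all orders. We then prove their conjecture that the over $q$-binomial coefficients are unimodal. Finally, we show that the coefficient of $q^N$ is unimodal in $t$ whenever $N$ and $mn-N$ exceed an absolute constant, where $m\times n$ is the size of the rectangle. This reduces their double unimodality conjecture to finitely many polynomials.
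\end{abstract}

\maketitle

\section{Introduction}

Write $(a)_k=\prod_{i=0}^{k-1}(1-aq^i)$. The Gaussian polynomial
\[
{m+n \brack n}_q=\frac{(q)_{m+n}}{(q)_m(q)_n}
\]
counts, by size, the partitions with at most $n$ parts, each at most $m$. Allowing an overline on the final copy of each part size gives overpartitions. Dousse and Kim \cite{DK2} studied the over-$(q,t)$-binomial coefficients
\[
D_{m,n}=D_{m,n}(q,t)=\overline{{m+n \brack n}}_{q,t},
\]
which count the overpartitions obeying the same two bounds, with $q$ marking the size and $t$ the number of overlines. We put $D_{m,n}=0$ if $m<0$ or $n<0$. The specializations $t=0$, $t=1$ and $q=t=1$ are the Gaussian polynomials, the over $q$-binomial coefficients of \cite{DK1}, and the Delannoy numbers $D(m,n)$.

Write $F\succeq G$ when $F-G$ has non-negative coefficients. The log concavity theorem of Dousse and Kim \cite[Theorem 1.5]{DK2} states that
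\begin{equation}\label{eq:DK}
\overline{{n \brack k}}_{q,t}\overline{{n \brack \ell}}_{q,t}\succeq
\overline{{n \brack k-1}}_{q,t}\overline{{n \brack \ell+1}}_{q,t}
\qquad(0<k\le \ell<n).
\end{equation}
Our first result is a more general inequality, with the best possible range of exponents.

\begin{theorem}\label{thm:sharp}
Let $a\ge c\ge u\ge0$, $d\ge b\ge v\ge0$ and $r$ be integers. Then
\[
D_{a,b}\,D_{c,d}\succeq q^r\,D_{a+u,b-v}\,D_{c-u,d+v}
\]
if and only if $0\le r\le v(a-c)+u(d-b)+2uv$.
\end{theorem}

Taking $u=v=1$, we see that the right-hand side of \eqref{eq:DK} may be multiplied by $q^r$ exactly when $0\le r\le 2(\ell-k+1)$. The theorem also shows that the array $(D_{m,n})$ is $(q,t)$-log concave along every line of non-positive slope. This fails on lines of positive slope, as one sees by comparing degrees in $q$. For $t=0$, inequalities of this kind go back to Butler \cite{Butler}, Krattenthaler \cite{Kratt} and Sagan \cite{Sagan}; see also \cite[Lemma 3.1]{Ji}.

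At the midpoint of the range of $r$, the inequality extends to determinants of any size.

\begin{theorem}\label{thm:TP}
Let $m,n,u,v$ be non-negative integers with $vm+un>0$, and set
\[
f_k=q^{uvk(k-1)/2}D_{m-uk,\,n+vk}\qquad(k\in\mathbb{Z}).
\]
Every minor of the matrix $(f_{j-i})_{i,j\in\mathbb{Z}}$ has non-negative coefficients in $q$ and $t$.
\end{theorem}

The case $v=1$ can be read off from a theorem of Brenti \cite[Theorem 4.3]{Brenti}. General slopes were treated by Yu \cite{Yu} for $q=t=1$ and by Cui and Zhu \cite{CZ} for $q=1$, and our proof is a weighted form of Yu's. Let $\cL$ be the operator defined by $(\cL f)_k=f_k^2-f_{k-1}f_{k+1}$.

\begin{corollary}\label{cor:three}
For $f$ as in Theorem \ref{thm:TP}, all terms of $\cL f$, $\cL^2f$ and $\cL^3f$ have non-negative coefficients. The same assertion for $\cL^4f$ is false in general.
\end{corollary}

These results follow from lattice path methods. Most of our work concerns the two conjectures with which \cite{DK2} ends. We prove \cite[Conjecture 7.2]{DK2}, the overpartition analogue of Sylvester's theorem \cite{Syl} on Gaussian polynomials.

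\begin{theorem}\label{thm:q}
The polynomial $\overline{{m+n \brack n}}_{q,1}$ is unimodal for all $m,n\ge1$.
\end{theorem}

This polynomial is not symmetric, so the usual $\mathfrak{sl}_2$ argument does not suffice. We use hook Schur functions, in the spirit of Stanley \cite{Stanley}, to prove monotonicity outside a short window. Inside the window we prove concavity by Fourier analysis, a method used for other unimodality problems by Odlyzko and Richmond \cite{OR}.

The other conjecture \cite[Conjecture 7.1]{DK2} says that $D_{m,n}$ is doubly unimodal: each coefficient of $t^k$ is unimodal in $q$, and each coefficient of $q^N$ is unimodal in $t$. The first half is known \cite{DK2,PP}. We prove the second half away from the two ends.

\begin{theorem}\label{thm:t}
There is an absolute constant $N_0$ such that, for all $m,n\ge1$ and $N_0\le N\le mn-N_0$, the coefficient of $q^N$ in $\overline{{m+n \brack n}}_{q,t}$ is unimodal in $t$. In particular, among all the polynomials $[q^N]D_{m,n}$, at most finitely many distinct ones fail to be unimodal.
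\end{theorem}

This may be compared with Szekeres' theorem \cite{Sz} on the number of parts of the partitions of a large integer. The proof uses a local limit theorem. For partitions in a rectangle, such theorems were obtained by Melczer, Panova and Pemantle \cite{MPP}; we need one that is uniform in $m$, $n$ and $N$. We have not computed $N_0$, so Theorem \ref{thm:t} falls short of the full conjecture.

Section \ref{sec:basic} collects the formulas that we need. Theorems \ref{thm:sharp} and \ref{thm:TP} are proved in Section \ref{sec:lc}, Theorem \ref{thm:q} in Section \ref{sec:q}, and Theorem \ref{thm:t} in Section \ref{sec:t}. Section \ref{sec:open} describes what remains open.

\section{Basic properties and connection to hook Schur functions}\label{sec:basic}

We use the following facts from \cite[Sections 1 and 2]{DK2}. We have $D_{m,n}=D_{n,m}$,
\begin{equation}\label{eq:gf}
H_m(z):=\sum_{n\ge0}D_{m,n}z^n=\frac{(-tzq)_m}{(z)_{m+1}},
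\end{equation}
and
\begin{equation}\label{eq:Ak}
D_{m,n}=\sum_{k=0}^{\min\{m,n\}}t^kA_k(q),\qquad
A_k(q)=q^{k(k+1)/2}{n \brack k}_q{m+n-k \brack n}_q .
\end{equation}
Moreover, $D_{m,n}$ is the total weight of the paths from $(0,0)$ to $(m,n)$ in which the steps from $(x,y)$ to $(x+1,y)$, $(x,y+1)$ and $(x+1,y+1)$ have weights $1$, $q^x$ and $tq^{x+1}$.

The exponents in $A_k$ run from $\binom{k+1}2$ to $mn-\binom k2$, and its coefficients are symmetric about $(mn+k)/2$. The coefficients of ${a+b \brack b}_q$, viewed as a distribution, have variance $ab(a+b+1)/12$. Hence those of $A_k$ have variance
\begin{equation}\label{eq:var}
\tfrac1{12}\left(mn(m+n+1-2k)-k^2\right).
\end{equation}

We now confine any possible failure of Theorem \ref{thm:q} to a window. Put
\[
\Delta(N)=[q^N]\,(1-q)D_{m,n}(q,1).
\]

\begin{proposition}\label{prop:window}
Let $m\ge n\ge2$. Then $\Delta(N)\ge0$ if $2N\le mn+2$, and $\Delta(N)\le0$ if $2N\ge mn+n$.
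\end{proposition}

\begin{proof}
We use the notation of \cite{Mac}. Let $\varphi$ be the homomorphism on symmetric functions with $\varphi(p_r)=1+q^r-(-tq)^r$. Then
\[
\varphi(h_m)=(1+q+\cdots+q^m)+t(q+\cdots+q^m),
\]
and $\varphi(p_r[h_m])$ arises from this by replacing $(q,-t)$ with $(q^r,(-t)^r)$. Taking the logarithm of \eqref{eq:gf}, we find that $D_{m,n}=\varphi(h_n[h_m])$.

The plethysm $h_n[h_m]$ is a non-negative combination of Schur functions $s_\la$ with $|\la|=mn$. By the vanishing and factorization theorems for hook Schur functions (\cite{BR}, \cite[I.3, Example 23]{Mac}), $\varphi(s_\la)=0$ if $\la_3\ge2$, and
\[
\varphi(s_{(a+1,b+1,1^c)})=(1+tq)(q+tq)(tq)^c\,(q^b+q^{b+1}+\cdots+q^a)\qquad(a\ge b\ge0).
\]
There is no cancellation and $D_{m,n}$ has degree $n$ in $t$, so only $0\le c\le n-2$ can occur. At $t=1$ the last display is symmetric and unimodal with center $(mn+c+1)/2$. It therefore satisfies both inequalities. So does the remaining term $\varphi(s_{(mn)})$, which becomes $1+2q+\cdots+2q^{mn}$.
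\end{proof}

\section{$(q,t)$-log concavity along lines}\label{sec:lc}

\begin{proof}[Proof of Theorem \ref{thm:TP}]
Give the steps in $\mathbb{Z}^2$ the weights of Section \ref{sec:basic}, and put $S_i=(-ui,vi)$ and $T_j=(m-uj,n+vj)$. Moving a path of height $h$ to the right by $x$ multiplies its weight by $q^{xh}$. So the paths from $S_i$ to $T_j$ have total weight
\[
w_{ij}=q^{-ui(n+v(j-i))}D_{m-u(j-i),\,n+v(j-i)}.
\]
The only term of the exponent that involves both $i$ and $j$ is $-uvij$, and the same is true of $uv(j-i)(j-i-1)/2$. Thus $(w_{ij})$ and $(f_{j-i})$ differ by multiplying rows and columns by powers of $q$.

The graph is planar and acyclic, and the paths stay in the strip $0\le vx+uy\le vm+un$. The $S_i$ lie in order on one side of the strip, and the $T_j$ lie in the same order on the other. Vertex-disjoint paths must therefore join sources to sinks in order. By the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, each minor of $(w_{ij})$ is the total weight of the corresponding vertex-disjoint families.
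\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The polynomial $D_{m,n}$ has constant term $1$ and degree $mn$ in $q$. The upper bound for $r$ is the difference of the degrees of the two products, so the condition is necessary.

For sufficiency we start with $(u,v)=(0,1)$, so that $0\le r\le a-c$. By \eqref{eq:gf}, $H_a(z)/H_c(q^rz)$ is a product of factors $1/(1-zq^i)$ and $1+tzq^i$. Hence it equals $\sum_i\gamma_iz^i$ with all $\gamma_i\succeq0$, and
\[
D_{a,b}D_{c,d}-q^rD_{a,b-1}D_{c,d+1}
=\sum_{i=0}^b\gamma_{b-i}\,q^{ri}\left(D_{c,i}D_{c,d}-D_{c,i-1}D_{c,d+1}\right).
\]
Since $i\le d$, each bracket is $\succeq0$. This is clear if $c=0$, and otherwise it is Theorem \ref{thm:TP} with $(m,n,u,v)=(c,0,0,1)$.

The case $(u,v)=(1,0)$ follows from the symmetry $D_{m,n}=D_{n,m}$. In general we apply the first case $v$ times and the second case $u$ times. Each step allows every exponent between $0$ and the drop in degree at that step. The sums of these exponents fill the stated range.
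\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
We argue as McNamara and Sagan \cite{MS} do for complete symmetric functions. Let $F_r(k)=\det(f_{k+j-i})_{1\le i,j\le r}$, so that $F_r(k)\succeq0$. The Desnanot--Jacobi identity reads $\cL F_r=F_{r-1}F_{r+1}$. It gives $\cL f=F_2$, $\cL^2f=F_1F_3$ and
\[
(\cL^3f)_k=F_2(k)\left(F_3(k)^2+f_{k-1}f_{k+1}F_4(k)\right).
\]
For the last assertion we use an example from \cite{MS}. With $(m,n,u,v)=(2,0,0,2)$, $q=1$ and $t=0$, the sequence is $1,6,15,28,\ldots$. Its third iterate begins $1$, $146496$, $233472$, $446464$, so $(\cL^4f)_2<0$.
\end{proof}

\section{Unimodality of the over $q$-binomial coefficients}\label{sec:q}

In this section $t=1$ and $m\ge n$. We deduce Theorem \ref{thm:q} from the following concavity statement.

\begin{proposition}\label{prop:concave}
If $n\ge7$, $m\ge10$ and $3\le 2N-mn\le n-3$, then $\Delta(N)>\Delta(N+1)$.
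\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:q}]
The case $n=1$ is clear. For $n\ge2$, by Proposition \ref{prop:window}, it suffices to show that $\Delta$ is decreasing on the window $3\le 2N-mn\le n-1$. If $n\le6$, the window contains at most one integer $N$. If $n\ge7$ and $m\ge10$, we use Proposition \ref{prop:concave}. For the six remaining pairs, expanding \eqref{eq:gf} gives Table \ref{tab:small}.
\end{proof}

\begin{table}[h]
\begin{tabular}{c|c|c}
$(m,n)$ & $N$ in the window & $\Delta(N)$\\ \hline
$(7,7)$ & $26,\ 27$ & $14,\ -44$\\
$(8,7)$ & $30,\ 31$ & $-20,\ -120$\\
$(9,7)$ & $33,\ 34$ & $62,\ -104$\\
$(8,8)$ & $34,\ 35$ & $-20,\ -208$\\
$(9,8)$ & $38,\ 39$ & $-12,\ -340$\\
$(9,9)$ & $42,\ 43,\ 44$ & $348,\ -292,\ -912$
\end{tabular}
\caption{The cases $7\le n\le m\le9$.}\label{tab:small}
\end{table}

From now on we assume the hypotheses of Proposition \ref{prop:concave}, and we put
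\[
j=2N-mn,\quad M=2m+1,\quad d_n=D(m,n),\quad V_n=\frac{n(m+3)(m+n-6)}{12}.
\]
Note that $V_n>83$ and $\frac7{12}\le V_n/(m+1)^2\le\frac n6$. Let $R(\theta)$ be the real part of $e^{-\ii N\theta}D_{m,n}(e^{\ii\theta},1)$. By Fourier inversion,
\begin{equation}\label{eq:fourier}
\pi\left(\Delta(N)-\Delta(N+1)\right)=\int_0^\pi4\sin^2(\theta/2)R(\theta)\,d\theta .
\end{equation}
We split the integral at $\theta_0=\pi/(2\sqrt{V_n})$ and at $\theta_1=2\pi/(m+1)>\theta_0$.

At $q=t=1$, the series \eqref{eq:gf} satisfies $(1-z^2)H_m'=(M+z)H_m$. Hence
\begin{equation}\label{eq:drec}
(k+1)d_{k+1}=Md_k+kd_{k-1},\qquad d_{k-1}\le kd_k/M,\qquad d_k\ge M^k/k!.
\end{equation}

\subsection{The main term}

\begin{lemma}\label{lem:main}
The interval $[0,\theta_0]$ contributes at least $0.466\,d_nV_n^{-3/2}$ to \eqref{eq:fourier}.
\end{lemma}

\begin{proof}
Choose an overpartition in the rectangle uniformly at random. Let $X$ be its size and $\kappa$ its number of overlines. Summing the identity
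\[
(k+1)(m+n-k)A_{k+1}(1)=(m-k)(n-k)A_k(1)
\]
over $k$ gives $(2m+2n+1)\mathbb{E}\kappa=mn+2\mathbb{E}\kappa^2$. As $m\ge10$ and $n\ge7$, this yields first $\mathbb{E}\kappa\ge70/35=2$, and then $\mathbb{E}\kappa\ge78/35>2.2$.

Given $\kappa$, the variable $X-N$ has mean $(\kappa-j)/2$, and $|\kappa-j|\le n-3$. By \eqref{eq:var},
\begin{align*}
12\,\mathbb{E}(X-N)^2&\le mn(m+n-3.4)+3(n-3)^2\\
&=12V_n+27-0.4\,mn\le12V_n .
\end{align*}
The function equal to $\cos\sqrt y$ on $[0,\pi^2]$ and to $-1$ afterwards is convex, non-increasing and at most $\cos\sqrt y$. So Jensen's inequality gives, for $0\le\theta\le\theta_0$,
\[
R(\theta)=d_n\,\mathbb{E}\cos\left(\theta(X-N)\right)\ge d_n\cos(\theta\sqrt{V_n}).
\]
On this interval $4\sin^2(\theta/2)\ge\theta^2(1-\theta_0^2/12)\ge0.9975\,\theta^2$. The lemma follows because $\int_0^{\pi/2}y^2\cos y\,dy=\pi^2/4-2>0.4674$.
\end{proof}

\subsection{The intermediate range}

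\begin{lemma}\label{lem:mid}
The interval $[\theta_0,\theta_1]$ contributes at least $-0.05\,d_nV_n^{-3/2}$ to \eqref{eq:fourier}.
\end{lemma}

\begin{proof}
Let $\ell=2\pi/\theta\ge m+1$ and $s(x)=|\sin(\pi x/\ell)|$. By \eqref{eq:Ak},
\[
R(\theta)=\sum_{k=0}^nG(n-k,k)\,G(m-k,n)\cos\frac{\pi(k-j)}{\ell},
\]
where
\[
G(a,b)=G(b,a)=\prod_{i=1}^b\frac{\sin(\pi(a+i)/\ell)}{\sin(\pi i/\ell)}.
\]
Here $0\le G(n-k,k)\le\binom nk$. We bound the $k$th term from below in two cases.

\emph{Case 1: $\ell\le m+n-k+1$.} Put $\Pi(x)=\prod_{i=1}^ns(x+i)$. Then $|G(m-k,n)|=\Pi(x)/\Pi(0)$ with $x=m-k-\ell\in[-n-1,0]$. We claim that $\Pi\le\Pi(0)$ on this interval.

As $\Pi(x)=\Pi(-n-1-x)$, we may assume $x\ge-(n+1)/2$. If $x\le-1$, then $y=-x-1$ satisfies $0\le y\le n-y\le\ell-y$. Thus $s(x+1)\le s(x+n+1)$, and so $\Pi(x)\le\Pi(x+1)$. We may therefore assume $-1<x\le0$. On $(-1,\ell-n)$ the function $\log\Pi$ is concave and symmetric about $(\ell-n-1)/2\ge0$, which proves the claim. Hence the term is at least $-\binom nk$.

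\emph{Case 2: $\ell>m+n-k+1$.} Now $G(m-k,n)>0$, so the term is non-negative unless $2|k-j|>\ell$. Since $2(j-k)<\ell$, this can only happen if $\ell<2(k-j)\le2k-6$. Put $\eta=\ell-(m+n-k+1)>0$. Using $s(x)=s(\ell-x)$ and the fact that $s(x)/x$ decreases on $(0,\ell)$, we then get
\[
G(n,m-k)=\prod_{i=1}^{m-k}\frac{s(\eta+i)}{s(i)}\le\prod_{i=1}^{m-k}\frac{\eta+i}{i}\le\binom{2k-n-7}{m-k}\le2^{2k-n-7}.
\]

Summing over $k$ gives $R(\theta)\ge-E_n$, where $E_n=2^n+2^{-7}(5/2)^n$. So the contribution is at least $-E_n\theta_1^3/3$. By \eqref{eq:drec},
\[
\frac{E_n\theta_1^3/3}{d_nV_n^{-3/2}}\le\varepsilon_n:=\frac{5.63\,n^{3/2}\,n!\,E_n}{\max\{21,2n+1\}^n}.
\]
The numbers $\varepsilon_7,\ldots,\varepsilon_{10}$ are less than $0.039$, $0.037$, $0.038$, $0.043$. For $n\ge10$ we have $\varepsilon_{n+1}/\varepsilon_n\le1.1^{3/2}\cdot\frac54\,(1+\frac2{2n+1})^{-n}<1$.
\end{proof}

\subsection{The remaining range}

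\begin{lemma}\label{lem:far}
We have
\[
\int_{\theta_1}^\pi4\sin^2(\theta/2)\,|D_{m,n}(e^{\ii\theta},1)|\,d\theta\le0.41\,d_nV_n^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $q=e^{\ii\theta}$ and
\[
p(\theta)=1+2q+\cdots+2q^m=\frac{1+q-2q^{m+1}}{1-q}.
\]
Then $|p|\le M$, and $\int_0^\pi|p(r\theta)|^2d\theta=\pi(4m+1)<2\pi M$ for each integer $r\ge1$. On $[\theta_1,\pi]$ we also have
\[
|p(\theta)|\le\cot(\theta/4)\le P:=M/3 .
\]
The last step follows from $\cot y\le1/y$ if $m\ge11$, and from $\cot(\pi/22)<7$ if $m=10$.

Taking the logarithm of \eqref{eq:gf} gives
\begin{equation}\label{eq:cycle}
H_m(z)=(1-z^2)^{-1/2}\exp\sum_{r\text{ odd}}p(r\theta)\frac{z^r}r .
\end{equation}
Accordingly, we define polynomials $B_n(x,y)\succeq0$ by
\[
\sum_{n\ge0}B_nz^n=(1-z^2)^{-1/2}\exp\Big(xz+y\Big(\frac{z^3}3+\frac{z^5}5+\cdots\Big)\Big).
\]
Logarithmic differentiation shows that
\begin{equation}\label{eq:Brec}
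(n+1)B_{n+1}=xB_n+nB_{n-1}+(y-x)B_{n-2}.
\end{equation}
Let $W_a(\theta)=4\sin^2(\theta/2)\cot^a(\theta/4)$. Define a linear functional $\J$, depending only on $m$, by
\[
\J(x^ay^b)=\sup_{r_1,\ldots,r_b}\int_{\theta_1}^\pi W_a(\theta)\,|p(r_1\theta)\cdots p(r_b\theta)|\,d\theta ,
\]
where the $r_i$ run over the positive integers. By \eqref{eq:cycle}, the integral in the lemma is at most $\J(B_n)$. We fix $m\ge10$ and prove by induction that
\begin{equation}\label{eq:ind}
\J(B_n)\le0.41\,d_nV_n^{-3/2}\qquad(7\le n\le m).
\end{equation}

\emph{The cases $n=7,8,9$.} With norms taken on $[\theta_1,\pi]$, we have $\J(x^a)=\|W_a\|_1$. By the Cauchy--Schwarz inequality,
\[
\J(x^ay)\le\sqrt{2\pi M}\,\|W_a\|_2,\qquad \J(x^ay^b)\le2\pi M^{b-1}\|W_a\|_\infty\quad(b\ge2).
\]
The norms have the following upper bounds.
\[
\begin{array}{c|ccccc}
 & a=0&a=1&a=2&a=3&a\ge4\\ \hline
\|W_a\|_1&6.3&12&35&64\log P&64P^{a-3}/(a-3)\\
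\|W_a\|_2&5.1&7.9&23.7&32\sqrt P&32P^{a-5/2}/\sqrt{2a-5}\\
\|W_a\|_\infty&4&5.2&16&16P&16P^{a-2}
\end{array}
\]
Indeed, on $[0,\pi]$ the functions $W_0,W_1,W_2$ have integrals $2\pi$, $12$, $6\pi+16$ and maxima $4$, $3\sqrt3$, $16$, and $\|W\|_2^2\le\|W\|_1\|W\|_\infty$. For $a\ge3$, substitute $\xi=\cot(\theta/4)\in[1,P]$ and use $W_a\le16\xi^{a-2}$ and $|d\theta|\le4\xi^{-2}|d\xi|$.

We insert these bounds in
\begin{align*}
B_7={}&\tfrac{x^7}{5040}+\tfrac{x^5}{240}+\tfrac{x^3}{16}+\tfrac{5x}{16}
+y\big(\tfrac{x^4}{72}+\tfrac{11x^2}{60}+\tfrac{103}{280}\big)+\tfrac{xy^2}{18},\\
B_8={}&\tfrac{x^8}{40320}+\tfrac{x^6}{1440}+\tfrac{x^4}{64}+\tfrac{5x^2}{32}+\tfrac{35}{128}
+y\big(\tfrac{x^5}{360}+\tfrac{11x^3}{180}+\tfrac{103x}{280}\big)+y^2\big(\tfrac{x^2}{36}+\tfrac{17}{180}\big),\\
B_9={}&\tfrac{x^9}{362880}+\tfrac{x^7}{10080}+\tfrac{x^5}{320}+\tfrac{5x^3}{96}+\tfrac{35x}{128}
+y\big(\tfrac{x^6}{2160}+\tfrac{11x^4}{720}+\tfrac{103x^2}{560}+\tfrac{1823}{5040}\big)\\
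&+y^2\big(\tfrac{x^3}{108}+\tfrac{17x}{180}\big)+\tfrac{y^3}{162}.
\end{align*}
By \eqref{eq:drec} it is enough to compare the results with $0.41\,M^nV_n^{-3/2}/n!$. After division by $M^{n-3}$, each term of our bound for $\J(B_n)$ is non-increasing in $m$, whereas $M^3V_n^{-3/2}$ is increasing. So only $m=10$ needs to be checked. There the three bounds are less than $191$, $286$, $483$, and the three targets exceed $192$, $362$, $628$.

\emph{The inductive step.} Let $9\le n<m$. For $F\succeq0$ we have $0\le\J(xF)\le\frac M3\J(F)$ and $\J(yF)\le M\J(F)$. Put $s_i=(V_{n+1}/V_{n+1-i})^{3/2}$. Then \eqref{eq:Brec} and the induction hypothesis give
\[
(n+1)\J(B_{n+1})\le0.41\,V_{n+1}^{-3/2}\left(\tfrac M3s_1d_n+ns_2d_{n-1}+Ms_3d_{n-2}\right).
\]
By \eqref{eq:drec}, the bracket is at most $(n+1)d_{n+1}$ provided that
\begin{equation}\label{eq:step}
\frac{s_1}3+\frac{n^2}{M^2}(s_2-1)+\frac{n(n-1)}{M^2}s_3\le1 .
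\end{equation}
Each $s_i$ decreases in $m$ and in $n$, and $M\ge2n+3$. This gives the following upper bounds.
\[
\begin{array}{c|ccccc}
 &s_1&s_2&s_3&n^2/M^2&n(n-1)/M^2\\ \hline
n=9&1.31&1.77&2.46&0.184&0.164\\
10\le n\le12&1.28&1.66&2.21&0.198&0.182\\
n\ge13&1.20&1.46&1.79&0.25&0.25
\end{array}
\]
In each row the left-hand side of \eqref{eq:step} is less than $0.99$. This proves \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:concave}]
By Lemmas \ref{lem:main}, \ref{lem:mid} and \ref{lem:far}, the integral \eqref{eq:fourier} is at least $(0.466-0.05-0.41)\,d_nV_n^{-3/2}>0$.
\end{proof}

\section{Unimodality in the number of overlined parts}\label{sec:t}

Let $m\ge n$, $N'=\min\{N,mn-N\}$ and $a_k=[q^N]A_k(q)$. If $\delta(\la)$ denotes the number of distinct part sizes of $\la$, then
\begin{equation}\label{eq:corners}
a_k=\sum_\la\binom{\delta(\la)}k,
\end{equation}
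where $\la$ runs over the partitions of $N$ in the rectangle. Let $\delta$ be the largest value of $\delta(\la)$. Then $\delta\le n$, $N\ge\binom{\delta+1}2$ and $mn-N\ge\binom\delta2$. By \eqref{eq:corners}, $a_k>0$ for $0\le k\le\delta$, and $a_{k+1}\le a_k$ for $k\ge\lfloor\delta/2\rfloor$. For the smaller indices we prove log concavity.

\begin{proposition}\label{prop:lc}
There is an absolute constant $n_0$ such that $a_k^2>a_{k-1}a_{k+1}$ whenever $n\ge n_0$, $N'\ge n_0$ and $1\le k\le\delta/2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:t}]
Proposition \ref{prop:lc} settles the case $n\ge n_0$, and the case $n=1$ is trivial. Fix $2\le n<n_0$ and consider the vectors in $\{0,\ldots,m\}^n$ with sum $N$. There are $\gg_n(N')^{n-1}$ of them, because the first $n-1$ coordinates can be chosen freely within $N'/n^2$ of $N/n$. All coordinates lie in one interval of length $N'$, so only $O_n((N')^{n-2})$ vectors have a zero or repeated coordinate.

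Hence $a_k/a_0\to\binom nk$ as $N'\to\infty$, uniformly in $m$. The binomial coefficients rise and fall strictly, apart from a possible tie at the top. So $(a_k)$ is unimodal once $N'$ is large.

Finally, if $N'<N_0$, then both $\delta$ and the number of terms in \eqref{eq:corners} are bounded, so only finitely many polynomials arise.
\end{proof}

We now prove Proposition \ref{prop:lc}. All implied constants below are absolute, and $c$ denotes a positive absolute constant which may change from line to line.

\subsection{The saddle point}
Fix $1\le k\le\delta/2$. Then $k\le n/2$ and $k^2\le N'$, and $N$ lies between the extreme exponents of $A_k$, at distance at least $N'/2$ from each. So there is a real $\beta$ such that the coefficients of $A_k(e^\beta q)$, viewed as a distribution, have mean $N$. If $\beta<0$, logarithmic differentiation of \eqref{eq:Ak} gives
\[
\frac{N'}2\le N-\binom{k+1}2\le2\sum_{i\ge1}\frac i{e^{|\beta|i}-1}\le\frac{\pi^2}{3\beta^2}.
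\]
By the symmetry of $A_k$, the resulting bound $1/|\beta|\ge\sqrt{N'}/3$ also holds if $\beta>0$. Put
\[
K=\min\{n,1/|\beta|\},\qquad L=\min\{m,1/|\beta|\},
\]
with $1/0=\infty$. Then $K\le L$ and $k\le3K$, and $K$ is as large as we wish if $n_0$ is large.

For $j\in\{k-1,k,k+1\}$ define
\[
\phi_j(\theta)=e^{-\ii N\theta}\frac{A_j(e^{\beta+\ii\theta})}{A_j(e^\beta)},\qquad
I_j=\int_{-\pi}^\pi\phi_j(\theta)\,d\theta=\frac{2\pi a_je^{N\beta}}{A_j(e^\beta)}.
\]
Let $g(z)=\log\frac{\sinh(z/2)}{z/2}$ and $\{x\}=xe^{g(x\beta)}$. By \eqref{eq:Ak},
\[
\frac{A_{j+1}(e^\beta)}{A_j(e^\beta)}=e^{\beta/2}\frac{\{m-j\}\{n-j\}}{\{j+1\}\{m+n-j\}}.
\]
For $x>0$, the function $\{x\}$ is log concave and $\{x\}/x$ is non-decreasing. So $\{n-j\}$ and $\{m-j\}/\{m+n-j\}$ decrease with $j$, and $\{k\}/\{k+1\}\le k/(k+1)$. It follows that
\begin{equation}\label{eq:ratio}
\frac{a_{k-1}a_{k+1}}{a_k^2}\le\frac k{k+1}\cdot\frac{I_{k-1}I_{k+1}}{I_k^2}
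\le\frac{3K}{3K+1}\left(\frac{I_{k-1}+I_{k+1}}{2I_k}\right)^2 .
\end{equation}

\subsection{The central arc}

\begin{lemma}\label{lem:central}
There are an absolute constant $\tau>0$, a number $\sigma\asymp\sqrt K\,L$ and a real number $\alpha$ such that, for $|\theta|\le\tau/L$,
\begin{gather*}
\phi_k=\exp\left(-\tfrac12\sigma^2\theta^2+O(KL^3|\theta|^3)\right),\qquad|\phi_k|\le e^{-\sigma^2\theta^2/4},\\
\tfrac12(\phi_{k-1}+\phi_{k+1})=\phi_k\left(1-\tfrac12\alpha^2\theta^2+O(|\theta|+L^3|\theta|^3)\right).
\end{gather*}
\end{lemma}

\begin{proof}
Let $s=\beta+\ii\theta$ with $|\theta|\le1/(2L)$. For $0\le x\le2m$ the point $xs$ lies in the region $|\operatorname{Im}z|\le\max\{1,|\operatorname{Re}z|\}$, where $g$ is analytic. We have
\[
\partial_x\partial_s^r\,g(xs)=x^{r-1}g_r(xs),\qquad g_r(z):=rg^{(r)}(z)+zg^{(r+1)}(z).
\]
The function $g$ is even, and it equals $z/2-\log z+\log(1-e^{-z})$ when $\operatorname{Re}z>0$. Therefore, in this region, $g_1\mp\frac12$, $g_2$ and $g_3$ are $O(e^{-|z|/2})$ for $\pm\operatorname{Re}z\ge0$. Also $g_2>0$ on $\mathbb{R}$, since $g_2(0)=\frac16$ and $zg_2(z)$ is the derivative of $-(z/2)^2/\sinh^2(z/2)$.

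By \eqref{eq:Ak}, $A_j(e^s)=A_j(1)e^{\Phi_j(s)}$, where
\begin{align*}
\Phi_j(s)=\frac{(mn+j)s}2&+\sum_{i=1}^n\big(g((m-j+i)s)-g(is)\big)\\
&+\sum_{i=1}^j\big(g((n-j+i)s)-g(is)\big).
\end{align*}
Let $\nu(x)$ count the intervals $[i,m-k+i]$ with $1\le i\le n$, and $[i,n-k+i]$ with $1\le i\le k$, that contain $x$. For $r=2,3$ we obtain
\[
\Phi_k^{(r)}(s)=\int_0^{2m}\nu(x)x^{r-1}g_r(xs)\,dx=O(KL^r),
\]
because $\nu(x)\le2\min\{n,x\}\le2K(1+x/L)$. On $[L/4,L/2]$ we have $\nu(x)\ge cK$ and $g_2(x\beta)\ge c$. Thus $\sigma^2:=\Phi_k''(\beta)\asymp KL^2$. As $\Phi_k'(\beta)=N$, Taylor's formula gives the first two assertions when $\tau$ is small enough.

For $j\in\{k-1,k\}$ put
\[
\Psi_j=\Phi_{j+1}-\Phi_j=\tfrac s2+g((m-j)s)+g((n-j)s)-g((j+1)s)-g((m+n-j)s).
\]
Integrating the bounds on $g_1$ and $g_2$ gives $\partial_sg(xs)=\pm x/2+O(L)$ and $\partial_s^2g(xs)=O(L^2)$. The linear terms add up to $\mp(2j+1)/2=O(K)$, so $\Psi_j'=O(L)$ and $\Psi_j''=O(L^2)$. Moreover, $\Psi_k-\Psi_{k-1}$ is a signed sum of four terms $g((x+1)s)-g(xs)$, so its derivative is $O(1)$.

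Consequently $\phi_{k\pm1}=\phi_ke^{w\pm y}$, where $w=O(|\theta|)$ and $y=\ii\alpha\theta+O(L^2\theta^2)$, with the real number $\alpha=\frac12(\Psi_k'+\Psi_{k-1}')(\beta)=O(L)$. Expanding $e^w\cosh y$ gives the last assertion.
\end{proof}

\subsection{The other arcs}

\begin{lemma}\label{lem:minor}
For $j\in\{k-1,k,k+1\}$, the integral of $|\phi_j|$ over $\tau/L\le|\theta|\le\pi$ is $O(e^{-cK}/L)$.
\end{lemma}

\begin{proof}
Let $h(q)={m+n-j \brack n}_q$ and $\rho=e^{-|\beta|}$. Since $h$ is symmetric and the other factor of $A_j$ has non-negative coefficients, $|\phi_j|\le|h(\rho e^{\ii\theta})|/h(\rho)$. With $Q(q)=1+q+\cdots+q^{m-j}$, we have
\[
h(q)=[z^n]\exp\sum_{r\ge1}Q(q^r)\frac{z^r}r .
\]
The numbers $Q_r=Q(\rho^r)$ are non-increasing in $r$, and $Q_1\asymp L$ because $m-j\ge m/3$. Put
\[
U_i=[z^i]\exp\sum_{r\ge2}Q_r\frac{z^r}r,\qquad
\mu_a=\frac{Q_1^aU_{n-a}}{a!\,h(\rho)},\qquad
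\chi(\theta)=\frac{|Q(\rho e^{\ii\theta})|}{Q_1}.
\]
Then $\sum_a\mu_a=1$, and for every $b\ge1$,
\begin{equation}\label{eq:split}
|\phi_j|\le\sum_a\mu_a\chi^a\le\sum_{a<b}\mu_a+\chi^b .
\end{equation}

For $i\ge2$ we have $iU_i=\sum_{r\ge2}Q_rU_{i-r}\le Q_1U_{i-2}+(i-1)U_{i-1}$. If $a+2\le n/2$, this gives
\[
\mu_a\le\frac{a+1}{Q_1}\Big(\mu_{a+1}+\frac{a+2}{n-a}\mu_{a+2}\Big)\le\frac{2(a+1)}{Q_1}\max\{\mu_{a+1},\mu_{a+2}\}.
\]
Take $b=\lfloor cK\rfloor$, with $c$ so small that $3b+2\le n/2$ and $6b\le Q_1/2$. Iterating $b$ times shows that $\mu_a\le(6b/Q_1)^b$ for $a<b$. So $\sum_{a<b}\mu_a=O(b^22^{-b}/L)$.

Next let $l=\lfloor L/3\rfloor$. The first $l$ of the weights $\rho^i/Q_1$ are at least $c/l$. Hence
\[
\chi(\theta)\le1-c+c\left|\frac{\sin(l\theta/2)}{l\sin(\theta/2)}\right|,
\]
which is bounded away from $1$ for $\tau/L\le|\theta|\le\pi$. By Parseval's identity, $\int_{-\pi}^\pi\chi^2=2\pi Q_2/Q_1^2=O(1/L)$. So the integral of $\chi^b$ over our range is $O(e^{-cK}/L)$, and the lemma follows from \eqref{eq:split}.
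\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lc}]
Use $\sigma\theta$ as the variable on $|\theta|\le\tau/L$. By Lemma \ref{lem:central}, the integrals of $\sigma\phi_k$ and $\sigma^3\theta^2\phi_k$ over this arc, which are real, both equal $\sqrt{2\pi}+O(K^{-1/2})$. In particular, the term $-\frac12\alpha^2\theta^2$ in that lemma makes a non-positive contribution when $K$ is large. The error term contributes
\[
O(\sigma^{-2}+L^3\sigma^{-4})=O(K^{-3/2}\sigma^{-1}),
\]
and by Lemma \ref{lem:minor} the other arcs satisfy the same bound. Thus $I_k\asymp\sigma^{-1}$ and
\[
\frac{I_{k-1}+I_{k+1}}{2I_k}\le1+O(K^{-3/2}).
\]
The right-hand side of \eqref{eq:ratio} is therefore less than $1$ for large $K$.
\end{proof}

\section{Remaining questions}\label{sec:open}

All the estimates of Section \ref{sec:t} are effective. Thus \cite[Conjecture 7.1]{DK2} can in principle be decided by a finite computation, which we have not carried out.

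The example showing that Corollary \ref{cor:three} is sharp has $u=0$. If $u,v>0$, the sequence $f$ has finite support. For real $q>0$ and $t\ge0$ it is then a finite P\'olya frequency sequence by Theorem \ref{thm:TP}, and so it is infinitely log concave by a theorem of Br\"and\'en \cite{Branden}. We were not able to prove the coefficientwise statement.

\begin{question}
If $u,v>0$, do all terms of $\cL^if$ have non-negative coefficients in $q$ and $t$ for every $i\ge1$?
\end{question}

For $t=0$, a positive answer would give the conjecture of McNamara and Sagan \cite{MS} on the rows of quantum binomial coefficients.

\end{document}
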